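\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\fld}{\Bbbk}
\newcommand{\F}{\mathcal F}
\newcommand{\Oo}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\Zz}{\mathcal Z}
\newcommand{\Jj}{\mathcal J}
\newcommand{\Bb}{\mathcal B}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Sfree}{S_{\mathrm{free}}}
\newcommand{\Sint}{S_{\mathrm{int}}}
\newcommand{\Tfree}{T_{\mathrm{free}}}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\title{Cancellation and Unique Factorization\\ for Quantum $L_\infty$ Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The minimal model of a quantum $L_\infty$ algebra is obtained by integrating out a contractible summand. We determine, for an arbitrary finite-dimensional summand, the exact loop order to which it can be integrated out and cancelled. This order is an index read off from the $\hbar$-torsion of its Batalin--Vilkovisky cohomology. When the index is infinite, we also show that the minimal model is uniquely a sum of indecomposable algebras.
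\end{abstract}

\section{Introduction}
A quantum $L_\infty$ algebra on an odd symplectic vector space $V$ is a formal action $S$ which solves the quantum master equation $\Delta e^{S/\hbar}=0$. Its observables form a complex with the differential $T_S=\hbar\Delta+\{S,-\}$. Adding the actions of two algebras gives their direct sum, a pair of theories that do not interact. In this paper, we ask how much of a summand can be recovered from the sum.
\medskip

Doubek, Jur\v{c}o and Pulmann \cite{DJP} use the homological perturbation lemma to construct a Gaussian path integral and an effective action $W$ on the cohomology $H$ of $V$. Their homotopy between the original and the effective action amounts to a decomposition
\[ (V,S)\cong (H,W)\oplus K\,, \]
where $K$ is contractible. The minimal model $(H,W)$ is unique up to isomorphism. A contractible summand thus has a path integral, and it can be cancelled from an isomorphism. The later versions of this theorem \cite{JPZ1,CM,JPZ2} also assume that the kinetic term is non-degenerate on the fields being integrated out.
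\medskip

We remove this assumption. For any quantum $L_\infty$ algebra $C$, let the \emph{index} $\nu(C)$ be the least $j$ such that $\hbar^j$ times some invertible function is exact, and put $\nu(C)=\infty$ if there is no such $j$. Our main result, Theorem~\ref{THMmain}, says that the following are equivalent for each $1\le N\le\infty$:
\begin{itemize}
\item $N\le\nu(C)$;
\item $C$ has a path integral modulo $\hbar^N$;
\item for all $A$ and $B$, if $A\oplus C\cong B\oplus C$, then $A\cong B$ modulo $\hbar^N$.
\end{itemize}
The loop order is therefore optimal for every single $C$. The index takes all the values $1,2,\dots,\infty$. It is infinite for contractible algebras, which is the case treated in \cite{DJP}, and also for many algebras with no kinetic term, such as those given by an isolated singularity.

For an algebra of infinite index, we continue the decomposition of \cite{DJP} to
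\[ (V,S)\cong A_1\oplus\dots\oplus A_r\oplus K\,, \]
with $A_i$ minimal and indecomposable, and we prove that all the summands are unique (Theorem~\ref{THMfactor}). Without a hypothesis this is false. The actions $x^3$ and $x^3+\hbar x$ are not isomorphic, but they become isomorphic after adding a field $t$ with zero action, because
\[ e^{(x^3+\hbar x)/\hbar}\,\mathrm dx\,\mathrm dt=e^{x^3/\hbar}\,\mathrm dx\,\mathrm d(e^xt)\,. \]

The proof has a classical and a quantum part. We compare two splittings of a classical action by letting each of them permute the summands in two or three copies of the algebra. This yields a common refinement, up to symmetries which do not change the homotopy class of $e^{S/\hbar}$. The quantum corrections are then separated by non-Gaussian path integrals. Earlier work on both parts is discussed in Section~\ref{SECrelated}.

\subsection{Organization of the paper}
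In Section~\ref{SECdens}, we describe a quantum $L_\infty$ algebra as a classical one together with a density, and we express isomorphisms in these terms.

In Section~\ref{SECsplit}, we construct the common refinement of two classical splittings.

In Section~\ref{SECtransfer}, we introduce path integrals and prove unique factorization and cancellation.

In Section~\ref{SECsharp}, we show that cancellation always fails one order beyond the index.

In Section~\ref{SECrelated}, we compare the results with the literature.

\subsection{Notation and conventions}
The field $\fld$ is $\mathbb R$ or $\mathbb C$. Vector spaces are $\mathbb Z$-graded and symplectic forms have degree $-1$. We assume that the total dimension is finite, as in \cite{BM,CM}; in \cite{DJP}, finiteness is only asked in each degree.

We write $\Oo(V)$ for the graded algebra of formal power series on $V$, $\m$ for its maximal ideal, and $\F(V)=\Oo(V)[[\hbar]]$. The map $\ev\colon\F(V)\to\fld$ sets all the coordinates and $\hbar$ to zero, and $\n$ is its kernel. The signs are those of \cite{DJP}, so that
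\[ \Delta(fg)=(\Delta f)g+(-1)^{|f|}f\Delta g+(-1)^{|f|}\{f,g\}\,. \]
A congruence modulo $\hbar^\infty$ is an equality.

A \emph{Poisson isomorphism} is a continuous degree $0$ isomorphism of algebras $\Oo(V')\to\Oo(V)$, or of $\fld[[\hbar]]$-algebras $\F(V')\to\F(V)$, which preserves the bracket. Like the homotopies of \cite{DJP}, the latter may move the origin at order $\hbar$. By the formal Poincar\'e lemma, a continuous degree $0$ derivation of both the product and the bracket is $\{h,-\}$ for a unique $h$ of degree $-1$. Taking logarithms, a Poisson automorphism of $\Oo(V)$ tangent to the identity is $\exp\{h,-\}$ with $h\in\m^3$, and one of $\F(V)$ equal to the identity modulo $\hbar$ is $\exp\{h,-\}$ with $h\in\hbar\F(V)$. The \emph{linear part} of an automorphism or a derivation is its action, at $\hbar=0$, on $\m/\m^2=V^*$.

\section{Quantum $L_\infty$ algebras and densities}\label{SECdens}
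\begin{definition}
A \textbf{cyclic $L_\infty$ algebra} $X=(V,S_0)$ is given by $S_0\in\m^2$ of degree $0$ with $\{S_0,S_0\}=0$. We put $Q=\{S_0,-\}$ and call the $Q$-closed elements of $\Oo(V)$ \textbf{cocycles}. An isomorphism $\varphi\colon X'\to X$ is a Poisson isomorphism $\Oo(V')\to\Oo(V)$ with $\varphi S_0'=S_0$.

A \textbf{quantum $L_\infty$ algebra} $(V,S)$ is given by $S=S_0+\hbar S_1+\dots\in\F(V)$ of degree $0$, with $S_0\in\m^2$ and $S_1\in\m$, such that $\hbar\Delta S+\frac12\{S,S\}=0$. Its \textbf{classical limit} is $(V,S_0)$. An \textbf{isomorphism modulo $\hbar^N$} is a Poisson isomorphism $\Phi\colon\F(V')\to\F(V)$ with
\[ \Phi\, T_{S'}\equiv T_S\,\Phi \pmod{\hbar^N}\,. \]
\end{definition}
For $N=\infty$ we speak simply of an isomorphism and write $\cong$; this is the notion of \cite[Section~4.4]{DJP}. Two algebras are isomorphic modulo $\hbar$ exactly when their classical limits are isomorphic.

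The \textbf{direct sum} of $(V,S)$ and $(V',S')$ is $(V\oplus V',S+S')$. A nonzero algebra is \textbf{indecomposable} if it is not isomorphic to a sum of two nonzero algebras. An algebra is \textbf{minimal} if $S_0\in\m^3$, and \textbf{contractible} if $S=S_0$ is quadratic and $Q$ is acyclic on $V^*$.

\subsection{Densities}
For a cyclic $L_\infty$ algebra $X=(V,S_0)$, we write $\F(X)=\F(V)$ and
\[ D=e^{-S_0/\hbar}\,\hbar\Delta\, e^{S_0/\hbar}=\hbar\Delta+Q+(\Delta S_0)\,. \]
This operator on $\F(X)$ satisfies $D^2=0$ and $\ev\circ D=0$, and it is additive for direct sums. Let $\mu$ have degree $0$ and $\ev\mu=1$, and put $S=S_0+\hbar\log\mu$ and $T_\mu=T_S$. The twisting formulas of \cite[Section~2.2]{DJP} give
\begin{equation}\label{EQtwist}
\mu^{-1}D(\mu f)=T_\mu f+(\mu^{-1}D\mu)f\,,\qquad \hbar\,\mu^{-1}D\mu=\hbar\Delta S+\tfrac12\{S,S\}\,.
\end{equation}
\begin{definition}
An \textbf{$N$-density} on $X$ is a degree $0$ element $\mu\in\F(X)$ with $\ev\mu=1$ and $D\mu\equiv0\pmod{\hbar^N}$.
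\end{definition}
By \eqref{EQtwist}, a quantum $L_\infty$ algebra is the same as a pair $(X,\mu)$ with $\mu$ an $\infty$-density. Direct sums correspond to products of densities. We use the notion of isomorphism modulo $\hbar^N$ also for pairs in which $\mu$ is only an $N$-density.

\textbf{From now on, we fix $1\le N\le\infty$. Unless we say otherwise, $\equiv$ denotes congruence modulo $\hbar^N$ and a density is an $N$-density.} A \emph{scalar} is an element of $1+\hbar\fld[[\hbar]]$. Since the bracket is non-degenerate,
\begin{equation}\label{EQsameT}
T_\mu\equiv T_{\mu'}\quad\Longleftrightarrow\quad \hbar\mu\equiv\hbar c\mu'\ \text{ for some scalar } c\,.
\end{equation}

Let $\Phi\colon\F(X')\to\F(X)$ be a Poisson isomorphism. The operator $\Delta$ on semidensities does not depend on the choice of Darboux coordinates \cite{Kh}. This means that $\Delta(J\,\Phi f)=J\,\Phi(\Delta f)$, where $J$ is the square root of the Berezinian of $\Phi$, which we rescale to have $\ev J=1$. If $\Phi S_0'\equiv S_0\pmod\hbar$, we put
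\[ \widehat\Phi f=j\,\Phi f\,,\qquad j=J\,e^{(\Phi S_0'-S_0)/\hbar}\,. \]
Then $\ev j=1$ and
\begin{equation}\label{EQhat}
D\,\widehat\Phi=\widehat\Phi\,D\,,\qquad \Phi\,T_\mu=T_{\widehat\Phi\mu}\,\Phi\,.
\end{equation}
By \eqref{EQtwist}, the first identity implies the second and determines $j$ up to a scalar. In particular, $\Phi\mapsto\widehat\Phi$ respects compositions and direct sums up to scalars. Isomorphisms of cyclic algebras are extended $\hbar$-linearly.

\subsection{Homotopies}
Let $\Bb$ be the space of degree $-1$ elements of $\F(X)$ whose value at $\hbar=0$ lies in $\m^2$.
\begin{definition}
Two densities on $X$ are \textbf{homotopic}, written $\mu\sim\mu'$, if
\[ \hbar(c\mu'-\mu)\equiv Db \]
for some scalar $c$ and some $b\in\Bb$.

An automorphism of $X$ is \textbf{elementary} if it is a finite product of maps $\exp\{h,-\}$, where $h\in\m^2$ is a cocycle of degree $-1$ and the linear part of $\{h,-\}$ is nilpotent.
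\end{definition}
Homotopy is an equivalence relation. It is preserved by the maps $\widehat\varphi$, and by multiplication with a density on another summand. The next lemma uses the argument of Moser \cite{Mo}, in the form given in \cite[Chapter~5]{Co} and \cite[Section~4.3]{DJP}.

\begin{lemma}\label{LEMmoser}
\begin{enumerate}
\item If $g$ is elementary, then $\widehat g\mu\sim\mu$ for every density $\mu$.
\item The pairs $(X,\mu)$ and $(X',\mu')$ are isomorphic modulo $\hbar^N$ if and only if $\mu\sim\widehat\varphi\mu'$ for some isomorphism $\varphi\colon X'\to X$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $h$ of degree $-1$ we have
\begin{equation}\label{EQcartan}
D(hf)+hDf=(\hbar\Delta h+Qh)f-\hbar\{h,f\}\,.
\end{equation}
If $h\in\Bb$ and $\hbar$ divides $Qh$, we can define
\[ L_hf=\hbar^{-1}\big(D(hf)+hDf\big)=(\Delta h+\hbar^{-1}Qh)f-\{h,f\}\,. \]
This operator commutes with $D$ and preserves the powers of $\n$. Its flow therefore exists, also for time-dependent $h$, as one solves a linear differential equation on each finite-dimensional space $\F(X)/\n^r$. The flow is an invertible function times the flow $\Phi_t$ of $-\{h,-\}$. Since it commutes with $D$, it equals $\widehat\Phi_t$ up to a unit of $\fld[[\hbar]]$.

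Suppose that $h$ is independent of time and that $\{h,-\}$ has nilpotent linear part. The number $\ev\Delta h$ is proportional to the supertrace of this linear part, so it vanishes. Also $\ev(\hbar^{-1}Qh)=0$, because $Q$ vanishes at the origin. Hence $e^{L_h}=\widehat\Phi_1$ up to a scalar. The element $\tilde\mu=\int_0^1e^{tL_h}\mu\,\mathrm dt$ satisfies $D\tilde\mu\equiv0$, so
\[ \hbar(e^{L_h}\mu-\mu)=\hbar L_h\tilde\mu\equiv D(h\tilde\mu)\,. \]
Thus $\widehat\Phi_1\mu\sim\mu$. This proves the first claim, and also the same statement for automorphisms equal to the identity modulo $\hbar$.

Let $\Phi$ be an isomorphism modulo $\hbar^N$ and $\varphi$ its value at $\hbar=0$. Equations \eqref{EQsameT} and \eqref{EQhat} give $\mu\sim\widehat\Phi\mu'$. Applying the previous paragraph to $\Phi\varphi^{-1}$, we get $\widehat\Phi\mu'\sim\widehat\varphi\mu'$.

For the converse, we may assume that $X'=X$ and $\hbar(\mu'-\mu)\equiv Db$. Put $\mu_t=\mu+t(\mu'-\mu)$ and $h_t=b/\mu_t\in\Bb$. Then
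\[ D(h_t\mu_t)+h_tD\mu_t\equiv\hbar\dot\mu_t\,. \]
By \eqref{EQcartan}, $\hbar$ divides $Qh_t$, and $L_{h_t}\mu_t\equiv\dot\mu_t\pmod{\hbar^{N-1}}$. So the flow of $L_{h_t}$ takes $\mu$ to $\mu'$ modulo $\hbar^{N-1}$. Equations \eqref{EQsameT} and \eqref{EQhat} now give $\Phi_1T_\mu\equiv T_{\mu'}\Phi_1$.
\end{proof}

\section{Splittings of cyclic $L_\infty$ algebras}\label{SECsplit}
This section is classical. In view of Lemma~\ref{LEMmoser}, we need to describe an isomorphism between two direct sums up to an elementary automorphism.

\begin{theorem}\label{THMrefine}
Let $\varphi\colon X'\oplus Y'\to X\oplus Y$ be an isomorphism of minimal cyclic $L_\infty$ algebras. There are cyclic $L_\infty$ algebras $X_1,\dots,X_4$ and isomorphisms
\[ X\cong X_1\oplus X_2\,,\quad Y\cong X_3\oplus X_4\,,\quad X'\cong X_1\oplus X_3\,,\quad Y'\cong X_2\oplus X_4 \]
which turn $\varphi$ into an elementary automorphism of $X_1\oplus X_2\oplus X_3\oplus X_4$.
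\end{theorem}

Write $X\oplus Y=(V,S_0)$. Let $e$ be the projector of $V^*$ onto the coordinates of $X$. Let $e'$ be the projector onto the coordinates of $X'$, transported by the linear part of $\varphi$. Both are self-adjoint for the bracket. The proof takes three lemmas: two which make $e$ and $e'$ commute, and one which corrects the higher order terms.

\subsection{The linear part}
Let $L$ be the even part of $V^*$. The odd part is dual to $L$, so symplectic maps and self-adjoint projectors are determined by their restrictions to $L$.

Let $\Zz\subset V^*$ be the space of linear terms of the cocycles in $\m$. Setting the coordinates of one summand to zero commutes with $Q$, so $e$ and $e'$ preserve $\Zz$. Let $\Jj\subset\operatorname{End}L$ be spanned by the operators
\[ x\mapsto\{z',x\}\,z\,,\qquad z,z'\in\Zz\,,\quad z\text{ even}\,,\quad |z|+|z'|=-1\,. \]
The space $\Jj$ is closed under products, and under multiplication by $e$ and $e'$ on either side. If $\tilde z,\tilde z'$ are cocycles with linear terms $z,z'$, the operator above is the linear part of $\{\tilde z\tilde z',-\}$. Hence, for $a\in\Jj$ with $a^2=0$, the map $1+a$ is the linear part of an elementary automorphism.

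\begin{lemma}\label{LEMcomm}
If $X\oplus Y$ is minimal, then $[e,e']\in\Jj$.
\end{lemma}
\begin{proof}
The real and imaginary parts of a cocycle are cocycles, so we may assume $\fld=\mathbb C$. Let $\mathcal A\subset\operatorname{End}L$ be the unital algebra generated by $e$ and $e'$. We have to show that $\bar{\mathcal A}=\mathcal A/(\mathcal A\cap\Jj)$ is commutative.

The sum of $n$ copies of $X\oplus Y$ has an automorphism which exchanges the $i$-th and the $j$-th copy of $X$. Using $\varphi$, it also has one which exchanges two copies of $X'$. Their linear parts on $L^n=\mathbb C^n\otimes L$ are
\[ \sigma_{ij}=1+\big((ij)-1\big)\otimes e\,,\qquad \sigma'_{ij}=1+\big((ij)-1\big)\otimes e'\,. \]
Let $g$ be any product of these automorphisms and $\gamma\in M_n(\mathcal A)$ its linear part. We claim that $\gamma$ has finite order in $M_n(\bar{\mathcal A})$.
\medskip

First, let $h\in\m^2$ be a cocycle of degree $-1$ on the $n$-fold sum. For $i\ne j$, let $h_{ij}\in V^*\otimes V^*$ be its term bilinear in the copies $i$ and $j$. Differentiate $h$ along a coordinate of the copy $j$, and set all the copies except $i$ to zero. By minimality $Q$ takes values in $\m^2$, so the result is a cocycle. Thus $h_{ij}\in\Zz\otimes V^*$, and by symmetry $h_{ij}\in\Zz\otimes\Zz$. The off-diagonal entries of the linear part of $\{h,-\}$ therefore lie in $\Jj$.

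Next, take the Jordan decomposition $g=g_sg_u$ on each quotient $\Oo/\m^r$. The product and the bracket of generalized eigenvectors of $g$ are generalized eigenvectors for the product of the eigenvalues. So $g_s$ and $g_u$ are Poisson automorphisms preserving the action. For a group homomorphism $\chi\colon\mathbb C^\times\to(\mathbb C,+)$, let $\chi(g_s)$ act by $\chi(\lambda)$ on the $\lambda$-eigenspace of $g_s$. Both $\chi(g_s)$ and $\log g_u$ are derivations of the product and the bracket, preserve $\m$ and kill the action. Each of them is thus $\{h,-\}$ for a cocycle $h\in\m^2$.

Their linear parts $\chi(\gamma_s)$ and $\log\gamma_u$ are polynomials in $\gamma$. So they lie in $M_n(\mathcal A)$, and their off-diagonal entries lie in $\Jj$. Their rows sum to zero, because $\gamma$ fixes all the vectors $(v,\dots,v)$. Hence both vanish in $M_n(\bar{\mathcal A})$. The image of $\gamma$ is then semisimple, and its eigenvalues are killed by every $\chi$, so they are roots of unity. This proves the claim.
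\medskip

For $n=2$, the element $\sigma_{12}\sigma_{12}'$ acts on vectors $(v,-v)$ by $(1-2e)(1-2e')$. So $\bar{\mathcal A}$ is generated by two involutions whose product has finite order, and it is a quotient of the group algebra of a finite dihedral group. Suppose that it is not commutative. Then it has a two-dimensional irreducible representation. There $e$ and $e'$ have rank one, and $(1-2e)(1-2e')$ has eigenvalues $\zeta^{\pm1}$ for a root of unity $\zeta\neq\pm1$. We get
\[ \operatorname{tr}(ee')=\tfrac14\big(2+\zeta+\zeta^{-1}\big)\,. \]
All the Galois conjugates of this number lie strictly between $0$ and $1$, so it is not an algebraic integer. For $n=3$, however, $\sigma_{12}\sigma'_{23}$ has finite order on $\mathbb C^3\otimes\mathbb C^2$, and its trace is $6-2-2+\operatorname{tr}(ee')$. This is a contradiction.
\end{proof}

\begin{lemma}\label{LEMlin}
If $[e,e']\in\Jj$, there is a product $u$ of maps $1+a$, with $a\in\Jj$ and $a^2=0$, such that $ue'u^{-1}$ commutes with $e$.
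\end{lemma}
\begin{proof}
We only use that $\Zz\subset V^*$ is a graded subspace preserved by the two self-adjoint projectors, and we argue by induction on $\dim V$. Conjugation by such a $u$ changes $e'$ by an element of $\Jj$ and preserves the hypotheses.

If $\Zz$ is isotropic, then $\Jj^2=0$. The operator $d=ee'e+(1-e)e'(1-e)$ commutes with $e$, and $e'-d=[e,[e,e']]\in\Jj$. The block diagonal part of $e'^2=e'$ reads $d^2+(e'-d)^2=d$, so $d^2=d$. Then $u=de'+(1-d)(1-e')$ lies in $1+\Jj$ and satisfies $ue'=du$.

Suppose that $\Zz$ is not isotropic. It is the orthogonal sum of $e\Zz$ and $(1-e)\Zz$. So we find homogeneous $z,z'\in\Zz$ in one eigenspace of $e$, with $z$ even and $\{z',z\}=1$. Likewise, we find $y,y'\in\Zz$ of the same degrees in one eigenspace of $e'$, with $\{y',y\}=1$. For $v,v'\in\Zz$ of these degrees with $\{v',v\}=0$, the transvection $t(v,v')$ is a map of the allowed form. It acts on even $x$ and odd $x'$ by
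\[ x\mapsto x+\{v',x\}v\,,\qquad x'\mapsto x'-\{x',v\}v'\,. \]
A generic combination $v'$ of $y'$ and $z'$ pairs non-trivially with both $y$ and $z$. Rescaling $v'$ and the pair $y,y'$, we arrange that $\{v',y\}=\{v',z\}=1$. Then $t(z-y,v')$ takes $(y,y')$ to a pair $(z,y'')$, and $t(z,y''-z')$ takes this pair to $(z,z')$.

After conjugating $e'$, each of the two projectors acts on the plane spanned by $z,z'$ as $0$ or as $1$. The hypotheses pass to the orthogonal complement of this plane, where we use the induction.
\end{proof}

\subsection{Higher order terms}
\begin{lemma}\label{LEMhigher}
If $e$ and $e'$ commute, the conclusion of Theorem~\ref{THMrefine} holds, with $X_1,\dots,X_4$ living on the four joint eigenspaces. Minimality is not needed here.
\end{lemma}
\begin{proof}
We have $V=V_1\oplus\dots\oplus V_4$, with $X$ on $V_1\oplus V_2$ and $Y$ on $V_3\oplus V_4$. Using the linear part of $\varphi$, we place $X'$ on $V_1\oplus V_3$ and $Y'$ on $V_2\oplus V_4$. Now $\varphi$ is tangent to the identity and $\varphi S_0'=S_0$. The action $S_0$ splits along the partition $12|34$, and $S_0'$ splits along $13|24$.

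It suffices to write $\varphi=g\alpha\beta$ with Poisson automorphisms tangent to the identity, where $g$ preserves $S_0$, $\alpha$ splits along $12|34$ and $\beta$ splits along $13|24$. Indeed, $\alpha^{-1}S_0=\beta S_0'$ then splits along both partitions, so it is a sum of four actions. The map $\alpha^{-1}\varphi\beta^{-1}=\alpha^{-1}g\alpha$ is an elementary automorphism of this sum.

For $r\ge3$, let $G_r$ be the group of all $\exp\{\xi,-\}$ with $\xi\in\m^r$ of degree $-1$. Call the Taylor component of order $r$ of $\xi$ the \emph{symbol}. The symbol is additive, it is equivariant for linear symplectic maps, and its kernel is $G_{r+1}$. Assume that $\varphi\in G_r$ has symbol $\xi$.

On two copies of $V$, let $s$ exchange the copies of $V_1\oplus V_2$ and let $s'$ exchange the copies of $V_1\oplus V_3$. These involutions commute. The map $\varphi_2=\varphi\oplus\varphi$ has symbol $\Xi(v,v')=\xi(v)+\xi(v')$. Both $s$ and $\varphi_2s'\varphi_2^{-1}$ preserve $S_0(v)+S_0(v')$. Write $\varphi_2s'\varphi_2^{-1}=as'$, where $a\in G_r$ has symbol $(1-s')\Xi$. Then
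\[ (sas')^2=(sas)(s'as') \]
preserves the doubled action, lies in $G_r$, and has symbol $(s+s')(1-s')\Xi=-(1-s)(1-s')\Xi$. Its Hamiltonian is a cocycle, and it stays a cocycle when we put $v'=0$. We obtain a cocycle $h\in\m^r$ on $V$ with leading term
\[ M\xi=(1-s)(1-s')\Xi\,\big|_{v'=0}\,. \]

The operator $M$ is diagonal on monomials. If a monomial involves exactly the spaces $V_i$ with $i\in I$, its eigenvalue is
\[ 1-[\,I\text{ lies in a block of }12|34\,]-[\,I\text{ lies in a block of }13|24\,]+[\,I\text{ lies in a block of }14|23\,]\,, \]
where a square bracket is $1$ or $0$ according to whether the condition holds. The eigenvalue is $0$ when $I$ lies in a block of $12|34$ or of $13|24$. Otherwise it is $1$ or $2$.

Multiplying $\varphi$ on the left by the symmetry $\exp\{-ch,-\}$ of $S_0$ replaces $\xi$ by $(1-cM)\xi$. We do this with $c=1$, and then repeat the construction for the new $\varphi$ with $c=\frac12$. The remaining symbol contains only monomials of eigenvalue $0$. Hence
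\[ \varphi=g_r\,\alpha_r\,\varphi'\,\beta_r\,,\qquad g_r,\alpha_r,\beta_r\in G_r\,,\quad\varphi'\in G_{r+1}\,, \]
with $g_r,\alpha_r,\beta_r$ of the required kinds. We continue with $\varphi'$ and the actions $\alpha_r^{-1}S_0$ and $\beta_rS_0'$. Conjugation by $\alpha_r$ takes symmetries of $\alpha_r^{-1}S_0$ to symmetries of $S_0$, so the symmetries can be collected on the left. The three infinite products converge $\m$-adically to $g$, $\alpha$ and $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THMrefine}]
By Lemmas~\ref{LEMcomm} and~\ref{LEMlin}, the projectors commute after composing $\varphi$ with an elementary automorphism. Then we apply Lemma~\ref{LEMhigher}.
\end{proof}

\section{Transfer}\label{SECtransfer}
\subsection{Path integrals}
Without a propagator there is no Feynman expansion. We therefore define a path integral by two properties of the Gaussian one: the Stokes theorem and localization at the origin.

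\begin{definition}
A \textbf{path integral modulo $\hbar^N$} on a cyclic $L_\infty$ algebra $X$ is a $\fld[[\hbar]]$-linear map $\varepsilon\colon\F(X)\to\fld[[\hbar]]/\hbar^N$ of degree $0$ such that
\[ \varepsilon D=0\,,\qquad \varepsilon\equiv\ev\pmod\hbar\,. \]
The \textbf{index} $\nu(X)$ is the least $j$ such that $Df=\hbar^j\tau$ for some $f,\tau\in\F(X)$ with $\ev\tau\ne0$. If there is no such $j$, then $\nu(X)=\infty$.
\end{definition}
No $\m$-adic continuity of $\varepsilon$ is required. We have $\nu(X)\geq 1$ because $\ev\circ D=0$. The path integrals and the index of a quantum $L_\infty$ algebra $(X,\mu)$ are those of $X$. Since $T_\mu=\mu^{-1}D\mu$ as operators, this index agrees with the one in the introduction.

\begin{lemma}\label{LEMindex}
$X$ has a path integral modulo $\hbar^N$ if and only if $N\le\nu(X)$.
\end{lemma}
\begin{proof}
If $Df=\hbar^j\tau$ with $\ev\tau\neq0$, then $\hbar^j\varepsilon(\tau)=0$ and $\varepsilon(\tau)$ is a unit. So $j\ge N$.

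Let $N\le\nu(X)$ be finite. Consider $M=\F^0/(D\F^{-1}+\hbar^N\F^0)$ as a module over $R=\fld[\hbar]/\hbar^N$. Since $N-1<\nu(X)$, the rule $\hbar^{N-1}f\mapsto\hbar^{N-1}\ev f$ defines a linear map $\hbar^{N-1}M\to R$. The ring $R$ is self-injective, so this map extends to $M$. Any extension is a path integral.

For $N=\nu(X)=\infty$, let $M$ be the quotient of $\F^0/D\F^{-1}$ by its $\hbar$-torsion. The map $\ev$ factors through $M/\hbar M$. Lift a basis of $M/\hbar M$ to $M$. As $M$ is torsion-free, the lifts form a basis of each $M/\hbar^rM$ over $\fld[\hbar]/\hbar^r$. Sending each lift $v$ to $\ev v$ gives compatible maps $M\to\fld[\hbar]/\hbar^r$, and their limit is a path integral.
\end{proof}

\begin{remark}\label{RMKinfinite}
A quantum $L_\infty$ algebra with $H^{-1}(\Oo(V),Q)=0$ has infinite index. Indeed, let $T_Sf=\hbar^j\tau$ with $\ev\tau\neq0$ and $j$ minimal. Then $j\ge1$, so $f\equiv Qa\pmod\hbar$ for some $a$, and $(f-T_Sa)/\hbar$ contradicts the minimality of $j$. This covers contractible algebras. It also covers all algebras with $V$ in degrees $0$ and $1$ whose classical action has an isolated critical point, since $Q$ is then the Koszul differential of a regular sequence.
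\end{remark}

Let $\varepsilon$ be a path integral on $Y$. Expand $f\in\F(X\oplus Y)$ as $\sum_a a f_a$, where $a$ runs over the monomials in the coordinates of $X$ and $f_a\in\F(Y)$. We define, modulo $\hbar^N$,
\[ \int_Yf=\sum_a a\,\varepsilon(f_a)\,. \]
\begin{lemma}\label{LEMint}
The map $\int_Y$ is $\F(X)$-linear and commutes with $D$. It takes densities to densities, and homotopic densities to homotopic ones.
\end{lemma}
\begin{proof}
Both $D$ on $\F(X)$ and multiplication by an element of $\F(X)$ compute each coefficient of the output as a finite $\fld[[\hbar]]$-linear combination of coefficients of the input. So they commute with $\int_Y$. The part of $D$ coming from $Y$ is killed by $\varepsilon$. Modulo $\hbar$, the map $\int_Y$ sets the coordinates of $Y$ to zero. It therefore preserves $\ev$ and $\Bb$.
\end{proof}
In particular, a density $\mu$ on $X\oplus Y$ has an \textbf{effective action} $S_0+\hbar\log\int_Y\mu$ on $X=(V,S_0)$. By \eqref{EQtwist}, it solves the quantum master equation modulo $\hbar^{N+1}$.

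Call a cyclic $L_\infty$ algebra \textbf{integrable} if it has both an $N$-density and a path integral modulo $\hbar^N$.
\begin{lemma}\label{LEMsummand}
$X\oplus Y$ is integrable if and only if $X$ and $Y$ are.
\end{lemma}
\begin{proof}
If $X$ and $Y$ are integrable, we multiply the densities and compose the integrals.

Conversely, let $\mu$ be a density on $X\oplus Y$, and let $Y'$ be a second copy of $Y$. Define an endomorphism of $\F(Y)/\hbar^N$ by
\[ (\Pi f)(y)=\int_{X\oplus Y'}\mu(x,y)\,f(y')\,. \]
It commutes with $D$. Modulo $\hbar$ it is $f\mapsto\ev(f)\,\mu(0,y)$, a projector of rank one. The iteration $\Pi\mapsto3\Pi^2-2\Pi^3$ converges $\hbar$-adically to a projector $\Pi_\infty$ with the same reduction, still commuting with $D$. Its image is free of rank one over $\fld[[\hbar]]/\hbar^N$, generated by the degree $0$ element $\lambda=\Pi_\infty1$, and $\ev\lambda=1$. The element $D\lambda$ lies in this image and has degree $1$, so it vanishes. Thus $\lambda$ is a density, and $\Pi_\infty f=\varepsilon(f)\lambda$ defines a path integral on $Y$. The same argument applies to $X$.
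\end{proof}
Together with Lemma~\ref{LEMindex}, this gives $\nu(A\oplus B)=\min(\nu(A),\nu(B))$ for quantum $L_\infty$ algebras.

\subsection{Minimal model}
The next theorem is the known decomposition theorem \cite{DJP,BM,CL,Me}. We include a proof, since we need it for isomorphisms with no negative powers of $\hbar$.

\begin{theorem}\label{THMminimal}
Every quantum $L_\infty$ algebra is isomorphic to $(H,W)\oplus K$, where $W$ is the effective action of \cite{DJP} and $K$ is contractible. In any decomposition into a minimal and a contractible algebra, both summands are unique up to isomorphism.
\end{theorem}
\begin{proof}
Give the coordinates weight $1$ and $\hbar$ weight $2$. Write $S=\Sfree+\Sint$, where $\Sfree$ is the quadratic part of $S_0$, and put $\Tfree=T_{\Sfree}$. A Hodge decomposition splits $(V,\Sfree)$ as $(H,0)\oplus K$. Let $\mathsf I\colon\F(H)\to\F(V)$ be the inclusion. In \cite[Sections~3.3, 4.1 and 4.2]{DJP}, the perturbation lemma produces weight-preserving maps $\mathsf P$ and $\mathsf K$, called $P_1$ and $K_1$ there, such that
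\[ \mathsf I\mathsf P-1=\Tfree\mathsf K+\mathsf K\Tfree\,,\quad \mathsf P\mathsf I=1\,,\quad \mathsf K\mathsf I=0\,,\quad \mathsf P\Tfree=\hbar\Delta\mathsf P\,. \]
The image of $\mathsf K$ lies in an ideal killed by $\mathsf P$, the one generated by their coordinates $\beta$. The effective action is defined by $e^{W/\hbar}=\mathsf Pe^{\Sint/\hbar}$.

Suppose that the terms of $\Sint$ of weight less than $w$ lie in $\F(H)$, and let $R$ be the term of weight $w$. The master equation gives $\Tfree R\in\F(H)$. So $h=\mathsf KR$ satisfies $R+\Tfree h=\mathsf I\mathsf PR$. Let $S$ flow by $\dot S=T_Sh$. Then $\dot T_S=[T_S,\{h,-\}]$, so this flow is induced by the isomorphisms $\exp\{-th,-\}$. At time $1$, the terms of $\Sint$ of weight at most $w$ lie in $\F(H)$. Moreover,
\[ \frac{\mathrm d}{\mathrm dt}\,\mathsf Pe^{\Sint/\hbar}=\hbar^{-1}\mathsf P\Tfree\big(he^{\Sint/\hbar}\big)=\Delta\mathsf P\big(he^{\Sint/\hbar}\big)=0\,. \]
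The composition of these isomorphisms for $w=3,4,\dots$ converges. It takes $\Sint$ to an element of $\F(H)$ with the same effective action, that is, to $W$.
\medskip

For uniqueness, take $N=\infty$. Let $(X,\mu)\oplus K\cong(X',\mu')\oplus K'$, with $X,X'$ minimal on spaces $H,H'$. Choose $\varphi$ as in Lemma~\ref{LEMmoser}, and let $Q_1$ be the linear part of $Q$. The linear part of $\varphi$ maps $H'^*$ onto a complement of $\operatorname{Im}Q_1$ in $\ker Q_1=H^*\oplus\operatorname{Im}Q_1$. This complement is the graph of a map $\vartheta\colon H^*\to\operatorname{Im}Q_1$. Choose a quadratic function $q=\sum a_i\,Q_1b_i$, with $a_i\in H^*$ and $b_i\in V^*$, such that $\{q,-\}=-\vartheta$ on $H^*$. The operator $\{q,-\}$ maps $V^*$ to $\ker Q_1$, this space to $\operatorname{Im}Q_1$, and the latter to zero. Also, $q$ is the quadratic part of the cocycle $Q(\sum\pm a_ib_i)$.

After composing $\varphi$ with an elementary automorphism, we thus have $e=e'$. By Lemmas~\ref{LEMhigher} and~\ref{LEMmoser}, we may assume $\varphi=\varphi_1\oplus\varphi_2$. The linear part of $\varphi_2$ is an isomorphism $K'\cong K$. Integrating $\mu\sim(\widehat\varphi_1\mu')(\widehat\varphi_21)$ over $K$ gives $\mu\sim\widehat\varphi_1\mu'$, so $(X,\mu)\cong(X',\mu')$.
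\end{proof}

\begin{remark}\label{RMKcontr}
By the Hodge decomposition, a contractible algebra is the shifted cotangent bundle of a non-degenerate graded quadratic space, namely of $V$ modulo the radical of $S$. Such a space is determined by its graded dimension and, over $\mathbb R$, by its signature in degree $0$. These invariants are additive, so cancellation holds among contractible algebras.
\end{remark}

\subsection{Unique factorization}
In the cancellation theorem, $A$ and $B$ may share a summand which cannot be integrated out. We therefore prove unique factorization in the presence of such a summand.

Fix a pair $(P,\rho)$, where $P$ is any cyclic $L_\infty$ algebra and $\rho$ is a density on it. Consider the pairs $(X,\mu)$ with $X$ minimal and integrable. We identify $(X,\mu)$ with $(X',\mu')$ if
\[ \rho\,\mu\sim\rho\,\widehat\varphi\mu'\quad\text{on }P\oplus X \]
for some isomorphism $\varphi\colon X'\to X$. The classes form a commutative monoid $\mathcal M_\rho$ under direct sum.

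\begin{lemma}\label{LEMfree}
The commutative monoid $\mathcal M_\rho$ is free.
\end{lemma}
\begin{proof}
We first show that two decompositions of an element into two summands have a common refinement. By Theorem~\ref{THMrefine} and Lemma~\ref{LEMmoser}, the equality of the two sums can be written as
\begin{equation}\label{EQfour}
\rho\,\mu_{12}\,\mu_{34}\sim\rho\,\lambda_{13}\,\lambda_{24}\quad\text{on }P\oplus X_1\oplus\dots\oplus X_4\,.
\end{equation}
Here the subscripts list the summands on which a density lives. All the $X_i$ are integrable by Lemma~\ref{LEMsummand}. Choose path integrals $\int_i$ on them and put
\[ \lambda_1=\int_3\lambda_{13}\,,\quad\lambda_3=\int_1\lambda_{13}\,,\quad\lambda_2=\int_4\lambda_{24}\,,\quad\lambda_4=\int_2\lambda_{24}\,. \]
The integral of a density over all of its variables is a scalar. Integrating \eqref{EQfour} over $X_3$ and $X_4$, or over $X_1$ and $X_2$, therefore gives
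\[ \rho\mu_{12}\sim\rho\lambda_1\lambda_2\,,\qquad\rho\mu_{34}\sim\rho\lambda_3\lambda_4\,. \]
Substituting these into \eqref{EQfour} one after the other, we get $\rho\lambda_{13}\lambda_{24}\sim\rho\lambda_1\lambda_2\lambda_3\lambda_4$. Integrating over $X_2$ and $X_4$, or over $X_1$ and $X_3$, gives
\[ \rho\lambda_{13}\sim\rho\lambda_1\lambda_3\,,\qquad\rho\lambda_{24}\sim\rho\lambda_2\lambda_4\,. \]
So the four classes $(X_i,\lambda_i)$ form a common refinement.

By induction on the number of summands, for any equality $\sum a_i=\sum b_j$ there is a matrix over $\mathcal M_\rho$ with row sums $a_i$ and column sums $b_j$. If the $a_i$ and $b_j$ are irreducible, each row and each column has exactly one nonzero entry. The two lists then agree up to order. Finally, every element is a sum of irreducible ones, because the dimension is additive and vanishes only on the zero algebra.
\end{proof}

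\begin{theorem}\label{THMfactor}
A quantum $L_\infty$ algebra of infinite index is isomorphic to
\[ A_1\oplus\dots\oplus A_r\oplus K\,, \]
with $A_i$ minimal and indecomposable and $K$ contractible. The summands are unique up to isomorphism and order, and $A_1\oplus\dots\oplus A_r\cong(H,W)$.
\end{theorem}
\begin{proof}
By Theorem~\ref{THMminimal}, it is enough to treat a minimal algebra. Take $N=\infty$ and $P=0$. By Lemmas~\ref{LEMmoser} and~\ref{LEMindex}, $\mathcal M_\rho$ is the monoid of isomorphism classes of minimal algebras of infinite index. By Lemma~\ref{LEMsummand}, it contains all the summands of its elements. Now use Lemma~\ref{LEMfree}.
\end{proof}

\begin{remark}
For an algebra of finite index $\nu$, Lemma~\ref{LEMfree} with $N=\nu$ and $P=0$ still gives a unique factorization of the minimal model modulo $\hbar^\nu$. The factors are then solutions of the quantum master equation modulo $\hbar^{\nu+1}$, taken up to isomorphism modulo $\hbar^\nu$.
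\end{remark}

\subsection{Cancellation}
\begin{theorem}\label{THMmain}
Let $C$ be a quantum $L_\infty$ algebra and $1\le N\le\infty$. The following are equivalent.
\begin{enumerate}
\item $N\le\nu(C)$.
\item $C$ has a path integral modulo $\hbar^N$.
\item Any two quantum $L_\infty$ algebras $A$ and $B$ with $A\oplus C\cong B\oplus C$ are isomorphic modulo $\hbar^N$.
\end{enumerate}
In particular, $C$ can be cancelled from every isomorphism if and only if $\nu(C)=\infty$.
\end{theorem}
The first two claims are equivalent by Lemma~\ref{LEMindex}. The implication $3\Rightarrow1$ is proved in Section~\ref{SECsharp}.

\begin{proof}[Proof of $2\Rightarrow3$]
By Theorem~\ref{THMminimal}, Remark~\ref{RMKcontr} and Lemma~\ref{LEMsummand}, we may assume that $A$, $B$ and $C$ are minimal. Lemma~\ref{LEMmoser} and Theorem~\ref{THMrefine} give
\begin{gather*}
A\cong(X_1\oplus X_2,\mu_{12})\,,\qquad B\cong(X_1\oplus X_3,\lambda_{13})\,,\\
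C\cong(X_3\oplus X_4,\gamma_{34})\cong(X_2\oplus X_4,\gamma_{24})\,,
\end{gather*}
together with a homotopy
\begin{equation}\label{EQcancel}
\mu_{12}\,\gamma_{34}\sim\lambda_{13}\,\gamma_{24}\,.
\end{equation}
The algebras $X_2$, $X_3$ and $X_4$ are summands of the classical limit of $C$, so they are integrable. Put
\[ \rho=\int_3\lambda_{13}\,,\qquad\gamma_2=\int_4\gamma_{24}\,,\qquad\gamma_3=\int_4\gamma_{34}\,. \]
Integrating \eqref{EQcancel} over $X_4$ and $X_3$ gives $\mu_{12}\sim\rho\gamma_2$. We substitute this into \eqref{EQcancel} and integrate over $X_4$ and $X_2$, which gives $\lambda_{13}\sim\rho\gamma_3$. Hence
\[ \rho\,\gamma_2\,\gamma_{34}\sim\rho\,\gamma_3\,\gamma_{24}\,. \]
In the monoid $\mathcal M_\rho$ with $P=X_1$, this says that $(X_2,\gamma_2)+C=(X_3,\gamma_3)+C$. By Lemma~\ref{LEMfree}, the classes $(X_2,\gamma_2)$ and $(X_3,\gamma_3)$ are equal. So there is an isomorphism $\varphi\colon X_3\to X_2$ with
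\[ \mu_{12}\sim\rho\gamma_2\sim\rho\,\widehat\varphi\gamma_3\sim(\widehat{1\oplus\varphi})\,\lambda_{13}\,. \]
By Lemma~\ref{LEMmoser}, $A$ and $B$ are isomorphic modulo $\hbar^N$.
\end{proof}

Let $E$ be the algebra with zero action, coordinates $t,t^*$ of degrees $0,-1$, and $\Delta=\partial_t\partial_{t^*}$. Since $D(tt^*)=\hbar$, its index is $1$.

\begin{remark}
The case $N=1$ classifies quantum $L_\infty$ algebras stably: $A\oplus C\cong B\oplus C$ holds for some $C$ exactly when the classical limits of $A$ and $B$ are isomorphic. One can always take $C=E$, because any two $\infty$-densities on the same algebra satisfy $\hbar(\mu'-\mu)=D\big(tt^*(\mu'-\mu)\big)$.

This applies to the example from the introduction, where $S_0=x^3$, $\mu=1$ and $\mu'=e^x$. The automorphisms of $x^3$ are linear, so they fix $\mu$. A homotopy $\hbar(ce^x-1)=D(gx^*)=\hbar\,\partial_xg+3x^2g$ would force $\hbar$ to divide $g$, and then $x^2$ to divide $e^x-1$. The two algebras are thus not isomorphic. They and $E$ are two-dimensional, hence indecomposable, so Theorem~\ref{THMfactor} fails without its hypothesis.
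\end{remark}

\section{Failure of cancellation}\label{SECsharp}
Fix an integer $m\ge1$. We will construct two algebras which are not isomorphic modulo $\hbar^{m+1}$, but become isomorphic after adding any algebra of index $m$. All coordinates in this section come in conjugate pairs, and $\Delta$ is the sum of $\partial_{\mathrm{even}}\partial_{\mathrm{odd}}$ over the pairs.

\subsection{An algebra of index $m+1$}
Let $n=2m+2$. Take coordinates $x_1,\dots,x_n$ of degree $0$ and $u$ of degree $2$, with conjugates $x_i^*$ and $u^*$. Put
\begin{gather*}
y=x_1\cdots x_n\,,\qquad\xi_i=x_ix_i^*\,,\qquad\zeta_i=\xi_i-\xi_n\,,\\
w=\zeta_1\zeta_2+\zeta_3\zeta_4+\dots+\zeta_{2m-1}\zeta_{2m}\,.
\end{gather*}
Let $\Lambda$ be the exterior algebra on $\zeta_1,\dots,\zeta_{2m}$. Its top component is spanned by $w^m$, and $w^{m+1}=0$.

\begin{lemma}\label{LEMexample}
The action $S=y+uw$ defines a minimal quantum $L_\infty$ algebra. There are $\psi\in\Bb$ and $\fld[[\hbar]]$-linear functionals $\varepsilon$ and $\ell$ with values in $\fld[[\hbar]]$ such that
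\[ T_S\psi=\hbar^{m+1}\,,\qquad\varepsilon\,T_S=\hbar^{m+1}\ell\,,\qquad\varepsilon(f)\equiv\ell(\psi f)\equiv\ev f\pmod\hbar \]
for all $f$. In particular, the index of this algebra is $m+1$.
\end{lemma}
\begin{proof}
Let $D_y=\sum_i(\hbar\,\partial_{x_i}+y/x_i)\,\partial_{x_i^*}$, so that
\[ e^{-S/\hbar}\,\hbar\Delta\,e^{S/\hbar}=e^{-uw/\hbar}\big(D_y+\hbar\,\partial_u\partial_{u^*}\big)e^{uw/\hbar}\,. \]
The operator $D_y$ commutes with the torus which rescales the $x_i$ preserving $y$, and rescales the $x_i^*$ inversely. The invariant monomials in $x,x^*$ are $x_1^*\cdots x_n^*$ and the products $y^ra$, where $r\ge0$ and $a$ is a monomial in the $\xi_i$. With $\delta=\sum\partial/\partial\xi_i$, we have
\[ D_y(y^ra)=\big(\hbar(r+1)+y\big)\,y^r\,\delta a\,,\qquad D_y(x_1^*\cdots x_n^*)=\delta(\xi_1\cdots\xi_n)=\pm\zeta_1\cdots\zeta_{n-1}\,. \]
Since $\delta\zeta_i=0$, the operator $D_y$ kills $\Lambda$, and so $\Delta e^{S/\hbar}=0$. For the same reason, the function
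\[ \psi=u^*p\,,\qquad p=\sum_{i=0}^m\hbar^{m-i}(-w)^i\frac{u^{i+1}}{(i+1)!}\,, \]
satisfies $T_S\psi=(\hbar\partial_u+w)p=\hbar^{m+1}$.

Let $a\mapsto\bar a$ be the algebra map from polynomials in the $\xi_i$ to $\Lambda$ which fixes $\Lambda$ and kills $\zeta_{n-1}$ and $\xi_n$. Define
\[ \pi(y^ra)=(-\hbar)^r\,r!\,\bar a\,, \]
let $\pi$ vanish on all the other monomials in $x,x^*$, and extend it continuously and linearly in $u$, $u^*$ and $\hbar$. The formulas above give $\pi D_y=0$. Also, $\pi$ commutes with multiplication by $\Lambda$. Therefore
\[ \pi\,T_S=(\hbar\partial_u+w)\,\partial_{u^*}\,\pi\,. \]
Let $[\,\cdot\,]$ denote the top component in $\Lambda$ at $u=u^*=0$, divided by $(-w)^m$. Put
\[ \varepsilon(f)=\Big[\sum_{i=0}^m(-w)^i(\hbar\partial_u)^{m-i}\,\pi f\Big]\,,\qquad\ell(f)=\big[\partial_u^{m+1}\partial_{u^*}\pi f\big]\,. \]
The product of the operator $\sum_i(-w)^i(\hbar\partial_u)^{m-i}$ with $\hbar\partial_u+w$ is $\hbar^{m+1}\partial_u^{m+1}$. This gives $\varepsilon T_S=\hbar^{m+1}\ell$. Modulo $\hbar$, both $\varepsilon(f)$ and $\ell(\psi f)$ equal $[(-w)^m\pi f]$, which is $\ev f$.

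Thus $\varepsilon$ is a path integral modulo $\hbar^{m+1}$, while $\psi$ shows that the index is at most $m+1$.
\end{proof}

\subsection{An anomaly and its cancellation}
Add a coordinate $\theta$ of degree $1$ and its conjugate $\theta^*$. Let $\psi_0$ be the value of $\psi$ at $\hbar=0$.

\begin{lemma}\label{LEManomaly}
The action $S+\theta\psi_0$ defines a minimal cyclic $L_\infty$ algebra $Y$. There is $G\in\F(Y)$ of degree $0$ with $\ev G=1$ and $DG=-\hbar^m\theta$. There is no $(m+1)$-density on $Y$.
\end{lemma}
\begin{proof}
Since $\theta^2=0$, we have
\[ \hbar\Delta e^{(S+\theta\psi)/\hbar}=-\hbar^{-1}\theta\,(T_S\psi)\,e^{S/\hbar}=-\hbar^m\theta\,e^{(S+\theta\psi)/\hbar}\,. \]
So $S+\theta\psi$ solves the quantum master equation modulo $\hbar^{m+1}$, and $S+\theta\psi_0$ solves the classical one. We can take $G=1+\theta(\psi-\psi_0)/\hbar$.

Suppose that $D\mu=\hbar^{m+1}r$ with $\ev\mu=1$. This equation can be written as
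\[ \big(T_S+\hbar\,\partial_{\theta^*}\partial_\theta\big)\big((1+\theta\psi_0/\hbar)\mu\big)=\hbar^{m+1}(1+\theta\psi_0/\hbar)\,r\,. \]
At $\theta^*=0$, write $\mu=\mu'+\theta\mu''$ and $r=r'+\theta r''$. The coefficient of $\theta$, multiplied by $\hbar$, is
\[ -T_S(\hbar\mu''+\psi_0\mu')=\hbar^{m+1}(\hbar r''+\psi_0r')\,. \]
We apply $\varepsilon$, divide by $\hbar^{m+1}$ and put $\hbar=0$. By Lemma~\ref{LEMexample}, the left side becomes $-\ev\mu'=-1$ and the right side becomes $\ev(\psi_0r')=0$, a contradiction.
\end{proof}

The anomaly $-\hbar^m\theta$ can be cancelled with the help of the field $t$ of $E$, in the spirit of the Green--Schwarz mechanism \cite{GS}. For $s\in\fld$, put
\[ \mu_s=G+\hbar^{m-1}(t+s)\,t^*\theta\in\F(Y\oplus E)\,. \]
We have $D\theta=0$, because $D^2G=0$. Hence $D\mu_s=0$, and $A_s=(Y\oplus E,\mu_s)$ is a minimal quantum $L_\infty$ algebra.

\begin{proof}[Proof of $3\Rightarrow1$ in Theorem~\ref{THMmain}]
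Let $\nu(C)=m<N$. We show that $A_0\oplus C\cong A_1\oplus C$, and that $A_0$ and $A_1$ are not isomorphic modulo $\hbar^{m+1}$.

Let $\gamma$ be the $\infty$-density of $C$. Choose functions $f,\tau$ on $C$, of degrees $-1$ and $0$, with $Df=\hbar^m\tau$ and $\ev\tau=1$. Then $D\tau=0$. The element $\eta=t^*\theta$ satisfies $D\eta=0$ and $D(t^*G)=\hbar^m\eta$. Put
\[ b=t^*G\,(\gamma-\tau)+\eta f\,. \]
Since $\gamma-\tau\in\n$, we have $b\in\Bb$. Moreover,
\[ Db=\hbar^m\eta(\gamma-\tau)+\hbar^m\eta\tau=\hbar(\mu_1-\mu_0)\gamma\,. \]
Lemma~\ref{LEMmoser} for $N=\infty$ gives $A_0\oplus C\cong A_1\oplus C$.
\medskip

Now work modulo $\hbar^{m+1}$, and suppose that $\mu_1\sim\widehat\varphi\mu_0$ for an automorphism $\varphi$ of $Y\oplus E$. Theorem~\ref{THMrefine} gives
\[ Y\cong X_1\oplus X_2\cong X_1\oplus X_3\,,\qquad E\cong X_3\oplus X_4\cong X_2\oplus X_4\,. \]
As $E$ is two-dimensional, either $X_4=0$ or $X_2=X_3=0$.

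If $X_4=0$, then $Y\cong X_1\oplus E$. Transport $G$ to $X_1\oplus E$ and set $t=t^*=0$. This gives a $1$-density $G'$ on $X_1$. Then $G'-tt^*\,\hbar^{-1}DG'$ is an $\infty$-density on $X_1\oplus E\cong Y$, contrary to Lemma~\ref{LEManomaly}.

So $X_2=X_3=0$, and by Lemma~\ref{LEMmoser} we may assume that $\varphi=\varphi_Y\oplus\varphi_E$. Let $R\colon\F(Y\oplus E)\to\F(Y)$ be the derivative $\partial_{t^*}$ evaluated at $t=0$. It anticommutes with $D$. For degree reasons, $\widehat\varphi_E1$ does not involve $t^*$, and $\widehat\varphi_E(tt^*)$ is divisible by $t$. Hence $R\widehat\varphi\mu_0=0$, while $R\mu_1=\hbar^{m-1}\theta$. Applying $R$ to a homotopy $\hbar(c\,\widehat\varphi\mu_0-\mu_1)\equiv Db'$, we get
\[ D(Rb')\equiv\hbar^m\theta\pmod{\hbar^{m+1}}\,. \]
Since $b'\in\Bb$, we have $\ev Rb'=0$. So $G+Rb'$ is an $(m+1)$-density on $Y$, again contrary to Lemma~\ref{LEManomaly}.
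\end{proof}

\section{Related works}\label{SECrelated}
\subsection{Doubek, Jur\v{c}o \& Pulmann, Braun \& Maunder}
Theorem~\ref{THMminimal} is the form of the main result of \cite{DJP} from which we start. Braun and Maunder \cite{BM} obtain the minimal model from an explicit Gaussian integral and prove that it is unique up to homotopy. Earlier, Chuang and Lazarev \cite{CL} constructed minimal models for algebras over Feynman transforms of modular operads, and Merkulov \cite{Me} split a class of quantum BV manifolds into a minimal and a contractible factor. In all these works, the summand being removed is contractible. For such a summand, the perturbed projection of \cite{DJP} is a path integral in our sense. Theorem~\ref{THMmain} treats every summand, and Theorem~\ref{THMfactor} decomposes the minimal model itself.

\subsection{Cattaneo \& Mnev, Jur\v{c}o, Pulmann \& Zika}
Cattaneo and Mnev \cite{CM} show that the BV pushforward along an acyclic subspace is a quasi-isomorphism, and they express its quasi-inverse by topological quantum mechanics. Jur\v{c}o, Pulmann and Zika interpret the transfer as a composition with a Lagrangian relation \cite{JPZ1}. They also study its dependence on the gauge fixing and construct spans between actions with isomorphic effective actions \cite{JPZ2}. Their perturbative integrals require a non-degenerate quadratic form.

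\subsection{Johnson-Freyd, Pridham, Braun \& Lazarev}
The idea of studying a non-Gaussian integral through the cohomology of the BV differential is developed by Johnson-Freyd \cite{JF}. The complex $(\F(X),D)$ is a formal version of the twisted de Rham complex, whose relation to quantizations of $(-1)$-shifted symplectic structures is described by Pridham \cite{Pr}. Braun and Lazarev \cite{BL} study the lifting of cyclic $L_\infty$ algebras to quantum ones. Their first obstruction, unimodularity, is the existence of a $1$-density. Lemma~\ref{LEManomaly} supplies the obstructions of higher order that we needed.

\subsection{Hauser \& M\"uller}
Hauser and M\"uller \cite{HM} prove unique factorization for direct products of formal spaces, and cancellation for analytic germs. Results of the same type are known for classes of rational homotopy types \cite{BD} and for Lie algebras with an invariant scalar product \cite{FS}. These are the closest relatives of Theorem~\ref{THMrefine}. For the quantum statements we also had to control the isomorphism itself, up to an elementary automorphism.

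\end{document}
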